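# Waiting out contours: a short proof of the broadcast and percolation time bounds for mobile scale-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gracar and Grauer stated bounds on the broadcast and percolation times of geometric scale-free random graphs with Brownian vertices. We replace their multi-scale proof by one Poisson computation and a Peierls argument, in which one waits for a time proportional to the size of the last contour. For $d\ge2$ the resulting bounds have the optimal order. We recover their percolation theorem in full, and their broadcast theorem in every case in which it is true. We also show that the broadcast theorem as stated needs correcting in dimensions one and two.

## 1. Introduction

### The model

Fix $d\ge1$, $\lambda>0$, $\delta>1$ and $\gamma\in(0,1)$. Space is either $\mathbb R^d$ or the $d$-dimensional torus of volume $n$. Vertices start from a Poisson process of intensity $\lambda$, carry independent uniform marks in $(0,1)$, and move as independent standard Brownian motions. They thus form a Poisson process $\mathcal X$ of marked trajectories, whose intensity measure we call $\mu$. An extra vertex $o$ starts at the origin, with its own independent mark and Brownian motion.

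Each pair of vertices carries independent uniform variables $U_0,U_1,\dots$. The pair is adjacent at time $s$ if $U_{\lfloor s\rfloor}<p\big((x,u),(y,v)\big)$, where $x,y$ are the current positions and $u,v$ are the marks. The symmetric function $p$ satisfies, for some $\alpha>0$,
$$p\big((x,u),(y,v)\big)\ \ge\ \alpha\min\big\{1,\ (u\wedge v)^{-\gamma\delta}|x-y|^{-d\delta}\big\}.\tag{1}$$
This is Assumption 1 of [1], with their constant $\kappa_1$ absorbed into $\alpha$. They also assume finite expected degrees, which we do not need.

On $\mathbb R^d$, the *percolation time* $T_{\rm perc}$ is the first time at which the component of $o$ is infinite. On the torus, a message starts at $o$ and spreads instantly through every component that contains an informed vertex. The *broadcast time* $T_{\rm bc}$ is the first time at which all vertices are informed.

Positive constants $c,C$ depend only on the model parameters and may change from line to line. "Whp" means with probability tending to one as $n\to\infty$.

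### Previous results

For $\gamma>\delta/(\delta+1)$, all $\lambda>0$ and all $d\ge1$, Gracar and Grauer [1, Theorems 1 and 2] state:

* **(GG1)** For every $\epsilon>0$, whp $T_{\rm bc}=O\big(\log n\,(\log\log n)^\epsilon\big)$.
* **(GG2)** For some $c>0$ and all large $t$, $\ \mathbb P(T_{\rm perc}>t)\le\exp(-ct^{1/c})$.

To my knowledge, theirs is the only argument for this model. It uses a mixing theorem from [2], a space-time multi-scale analysis, a tree of mark layers, sprinkling, and the cluster-size estimates of [5].

For the related supercritical model with a fixed connection radius and $d\ge2$, the first bounds are due to Sinclair and Stauffer [3]. Peres, Sinclair, Sousi and Stauffer [2] proved the tail bound $\exp(-ct/\log^{3+6/d}t)$ and the broadcast bound $O(\log n\,(\log\log n)^{3+6/d})$. Srinivasan, Dhara and Honnappa [4], working on compact manifolds, obtained the broadcast bound $O(\log n\,(\log\log n)^2)$ in our scaling.

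### Results

Put
$$\zeta=\frac{\gamma(1+\delta)-\delta}{\gamma(1+\delta)+1}.$$
This is positive exactly when $\gamma>\delta/(\delta+1)$.

**Theorem 1.** *Assume (1) and $\gamma>\delta/(\delta+1)$. For every $\lambda>0$, the following bounds hold for large $t$ and $n$.*

| | $\mathbb P(T_{\rm perc}>t)$ is at most | whp $T_{\rm bc}$ is at most |
|---|---|---|
| $d\ge3$ | $\exp(-ct)$ | $C\log n$ |
| $d=2$ | $\exp(-ct/\log t)$ | $C\log n\,\log\log n$ |
| $d=1$ | $\exp(-ct^{\zeta/(\zeta+\delta)})$ | $C(\log n)^{1+2\delta/\zeta}$ |

Theorem 1 contains (GG2) in every dimension. It contains (GG1) for $d\ge3$, and for $d=2$ with $\epsilon\ge1$.

The remaining cases of (GG1) are false. To show this, consider the condition that, for some constant $\kappa$,
$$p\big((x,u),(y,v)\big)\le\kappa\, v^{-\gamma\delta}|x-y|^{-d\delta}\qquad\text{whenever }u\ge\tfrac12.\tag{2}$$
The function given by equality in (1) satisfies (2). It also has finite expected degrees, so it meets all the hypotheses of [1]. Both examples in [1], the soft Boolean model and the age-dependent random connection model, satisfy (2) as well.

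**Theorem 2.** *Assume (2). Then the following bounds hold for large $t$ and $n$.*

| | $\mathbb P(T_{\rm perc}>t)$ is at least | whp $T_{\rm bc}$ is at least |
|---|---|---|
| $d\ge3$ | $\exp(-Ct)$ | $c\log n$ |
| $d=2$ | $\exp(-Ct/\log t)$ | $c\log n\,\log\log n$ |
| $d=1$ | $\exp(-Ct^{1/\min(2,\delta)})$ | $c(\log n)^{\min(2,\delta)}$ |

So (GG1) fails for $d=1$, and for $d=2$ with $\epsilon<1$. (The proof in [1] needs $nt^{-d}\exp(-c_1t^{c_2})\to0$ at $t=C\log n\,(\log\log n)^\epsilon$. This requires $c_2\ge1$, whereas their Proposition 3.2 supplies only some $c_2>0$.)

For $d\ge2$, Theorem 1 is optimal up to constants. For $d=1$ it gives the polylogarithmic broadcast time announced in the abstract of [1], but we do not determine the exponent.

### Method and credit

The proof of Theorem 1 occupies Sections 2–4. It uses only basic properties of Poisson processes [9] and the Gaussian density. Section 5 proves Theorem 2 and is independent of those sections.

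The new step is Proposition 5. If a contour of $k$ bad cells blocks the connection, we reveal only the vertices near that contour. We then wait for a time proportional to $k$ and try again. The unrevealed vertices are exactly Poisson, and the wait ensures that they have at least half the original intensity.

Joining two strong vertices through a weak one is a known idea [6, 7], also used in [1, Lemma A.1]. Obtaining fresh Poisson configurations by discarding trajectories seen in earlier trials appears in [4]. The parity argument in Lemma 4 is Timár's [8]. We prove all three in the form needed.

## 2. Preliminaries

### Reduction to two vertices

On the torus, add a second extra vertex $o'$. On $\mathbb R^d$, put $o'=\infty$, and say that $o$ is connected to $\infty$ if its component is infinite.

For an integer $t\ge1$, consider the probability that $o$ is connected to $o'$ at none of the times $0,1,\dots,t-1$. Let $F(t)$ be its supremum over all deterministic marks and trajectories of the extra vertices. Then
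$$\mathbb P(T_{\rm perc}>t)\le F(t)\ \text{ on }\mathbb R^d,\qquad \mathbb P(T_{\rm bc}>t)\le\lambda nF(t)\ \text{ on the torus}.\tag{3}$$
For the second inequality, apply the Mecke formula to the number of vertices of $\mathcal X$ that are connected to $o$ at none of these times.

Until the end of Section 4, the marks and trajectories of the extra vertices are deterministic.

### Hubs

Cubes are half-open and axis-parallel. Given a length $w\ge1$, write
$$V=w^d,\qquad q=\alpha\,(2\sqrt d)^{-d\delta}\,V^{-\delta}.$$
By (1), two vertices in a cube of side at most $2w$ are adjacent with probability at least $q$.

Call a random set of marked points *rich* if it is the union of a fixed finite set with distinct marks and a Poisson process of intensity $f(x)\,dx\,du$, where $\lambda/2\le f\le\lambda$. Edges are drawn independently according to $p$. At each fixed time, $\mathcal X$ is rich, with $f=\lambda$.

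The *hub* $h(Q)$ of a cube $Q$ is its vertex of smallest mark. Two disjoint cubes $Q,Q'$ are *linked* if both have hubs and these hubs have a common neighbour in $Q\cup Q'$. The extra vertices are ignored in these definitions.

**Lemma 3.** *There is $c_1>0$ such that the following holds for all large $w$. If $Q,Q'$ are disjoint touching cubes with sides in $[w,2w]$, then in any rich configuration*
$$\mathbb P(Q,Q'\text{ are not linked})\le\exp(-c_1V^\zeta).$$

*Proof.* Let $\beta=1-\zeta$. The definition of $\zeta$ gives $\beta\gamma(1+\delta)-\delta=\zeta$.

Except with probability $2\exp(-\lambda V^\zeta/2)$, both cubes contain a vertex of mark at most $V^{-\beta}<\frac12$. Suppose they do, and condition on all vertices of mark below $\frac12$. This determines both hubs.

Choose a subcube of $Q$ that contains $h(Q)$ and has diameter $V^{\beta\gamma/d}$. Its volume is $d^{-d/2}V^{\beta\gamma}$. By (1), a vertex in this subcube is adjacent to $h(Q)$ with probability at least $\alpha$. It is within distance $4\sqrt d\,w$ of $h(Q')$, so it is independently adjacent to $h(Q')$ with probability at least $cV^{\beta\gamma\delta-\delta}$.

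The number of Poisson vertices in the subcube that have mark at least $\frac12$ and are adjacent to both hubs is therefore Poisson, with mean at least
$$cV^{\beta\gamma+\beta\gamma\delta-\delta}=cV^\zeta.$$
It is zero with probability at most $\exp(-cV^\zeta)$. ∎

### Cells

Tile $\mathbb R^d$ by cubes of side $w$, indexed by $\Lambda=\mathbb Z^d$. Tile the torus by $N^d$ equal cubes, where $N=\lfloor n^{1/d}/w\rfloor$, indexed by $\Lambda=\{1,\dots,N\}^d$. We always take $n$ large enough that $N\ge2$.

These *cells* have sides in $[w,2w]$. We regard $\Lambda$ as a nearest-neighbour grid and ignore the wrap-around of the torus.

## 3. A quick bound in every dimension

**On $\mathbb R^d$.** Let $o(s)$ be the position of $o$ at time $s$, and consider the row of doubling cubes
$$Q_{s,j}=o(s)+(2^j-1)w\,e_1+[0,2^jw)^d,\qquad j\ge0.$$
Let $E$ be the event that $Q_{s,j}$ and $Q_{s,j+1}$ are linked at time $s$, for all $j\ge0$ and all $s\in\{0,\dots,t-1\}$. On $E$, the hub of $Q_{s,0}$ lies in an infinite component at each such time $s$.

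The event $E$ is determined by $\mathcal X$ and the edges within $\mathcal X$. Given these, $o$ is adjacent to that hub with probability at least $q$, independently for different $s$. By Lemma 3 and a union bound,
$$F(t)\le t\sum_{j\ge0}\exp\big(-c_1(2^{jd}V)^\zeta\big)+e^{-qt}.$$
Taking $V=t^{1/(\zeta+\delta)}$ gives $F(t)\le\exp(-ct^{\zeta/(\zeta+\delta)})$ for large $t$.

**On the torus.** Let $E$ instead be the event that all pairs of neighbouring cells are linked at all times $0,\dots,t-1$. On $E$, the vertices $o$ and $o'$ are connected at any of these times at which each is adjacent to the hub of its own cell. Hence
$$F(t)\le dnt\exp(-c_1V^\zeta)+e^{-q^2t}.$$
Take $V=(4c_1^{-1}\log n)^{1/\zeta}$ and $t=\lceil2q^{-2}\log n\rceil$. Then $t\le C(\log n)^{1+2\delta/\zeta}$ and $F(t)\le2n^{-2}$ for large $n$.

By (3), this proves the case $d=1$ of Theorem 1. It also already proves (GG2) in every dimension.

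## 4. The optimal bounds for $d\ge2$

In this section $w$ is a large constant. Call a cell *open* if it is linked to each of its neighbours in $\Lambda$, and *closed* otherwise. The hubs along a path of open cells all lie in one component.

The state of a cell depends only on the graph inside the block of at most $3^d$ cells around it. Any finite $S\subset\Lambda$ contains at least $3^{-d}|S|$ cells that are congruent modulo 3, and these have disjoint blocks. So in a rich configuration, Lemma 3 gives
$$\mathbb P(\text{all cells of }S\text{ are closed})\le\varepsilon^{|S|},\qquad \varepsilon:=\big(2d\exp(-c_1V^\zeta)\big)^{3^{-d}}.\tag{4}$$

### Contours

Let $a\in\Lambda$. Let $b\in\Lambda$ on the torus, and let $b=\infty$ on $\mathbb R^d$. A set of cells is *star-connected* if it is connected by steps of $\ell^\infty$-length one. A *contour for $(a,b)$* is a nonempty finite star-connected set $S$ within $\ell^\infty$-distance $|S|$ of $a$ or of $b$. If $b=\infty$, it must be within that distance of $a$.

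The next lemma is standard, and we include its proof for completeness.

**Lemma 4.** *There are at most $A^k$ contours of size $k$, where $A=A(d)$. If no path of open cells joins $a$ to $b$, then some contour consists of closed cells.*

*Proof.* A contour of size $k$ is the range of a walk of $2(k-1)$ steps around a spanning tree, started within distance $k$ of $a$ or $b$. So there are at most $2(2k+1)^d3^{2dk}$ of them.

If $a$ or $b$ is closed, it is itself a contour. Otherwise, some finite set of closed cells meets every path from $a$ to $b$. When $b=\infty$, take this set to be the outer boundary of the finite open cluster of $a$, and replace $b$ by a cell outside its bounding box. Let $S$ be a minimal subset that still meets every path from $a$ to $b$.

Suppose that $S$ is not star-connected. Then it splits into nonempty parts $S_1,S_2$ such that no unit square of the grid meets both. By minimality, there are paths $P_1,P_2$ from $a$ to $b$ such that $P_1$ avoids $S_2$ and $P_2$ avoids $S_1$.

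Add edge sets modulo 2. Since unit squares generate the cycle space of the grid, $P_1+P_2$ is a sum of unit squares. Write it as $H_1+H_2$, where $H_1$ is the sum of those squares that meet $S_1$. Then
$$P_1+H_1=P_2+H_2.$$
The left side avoids $S_2$ and the right side avoids $S_1$. This edge set has odd degree exactly at $a$ and $b$, so it contains a path from $a$ to $b$ that avoids $S$. This is a contradiction.

It remains to locate $S$. If $\Lambda$ is finite and $|S|\ge N$, the distance condition is trivial. Otherwise, the complement of the bounding box of $S$ is a union of coordinate hyperplanes of $\Lambda$, with at least one in each direction. As $d\ge2$, this complement is connected. So the box, whose sides are at most $|S|$, contains $a$ or $b$. In the infinite case it contains $a$, by the choice of $b$. ∎

### The waiting argument

Let $g(t)=\sum_{r=1}^t r^{-d/2}$.

**Proposition 5.** *Let $d\ge2$. Then $F(t)\le\exp(-ct/g(t))$ for all integers $t\ge1$. On the torus we assume that $n$ is large and $t\le n^{2/d}$.*

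*Proof.* **Step 1: obstacles.** Let $a_s,b_s$ be the cells containing $o,o'$ at the integer time $s$. On $\mathbb R^d$, put $b_s=\infty$. There are two kinds of *obstacle for time $s$*, each with a size $k$ and a weight $\pi$.

* Every contour $S$ for $(a_s,b_s)$ is an obstacle, with $k(S)=|S|$ and $\pi(S)=\varepsilon^{|S|}$. It *occurs* if all its cells are closed at time $s$.
* There is one further obstacle, with $k=1$ and $\pi=1-q^2$. It *occurs* if, at time $s$, the cell of each extra vertex has a hub, but some extra vertex is not adjacent to the hub of its cell.

By Lemma 4, if $o$ is not connected to $o'$ at time $s$, then some obstacle occurs.

Whether an obstacle of size $k$ occurs is decided by the graph at time $s$ inside a deterministic *region* of volume at most $6^dVk$. In a rich configuration, each obstacle occurs with probability at most its weight, by (4) and the definition of $q$.

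Put $z=1+q^2\le2$. As $w\to\infty$, $q$ decays polynomially, while $\varepsilon$ decays faster than any power. We can therefore fix $w$ so large that, summing over the obstacles for any given time,
$$\sum_S\pi(S)z^{k(S)}\le1-q^4+\sum_{k\ge1}(2A\varepsilon)^k\le1.\tag{5}$$

**Step 2: histories.** Let $\tau=\lceil2\cdot12^dVg(t)\rceil$. A *history* is a sequence $(S_1,\dots,S_m)$, where $S_i$ is an obstacle of size $k_i$ for time $s_i$, and
$$s_1=0,\qquad s_{i+1}=s_i+\tau k_i,\qquad s_m<t\le s_{m+1}.$$
The history *occurs* if every $S_i$ occurs at its time $s_i$.

If $o$ is connected to $o'$ at none of the times $0,\dots,t-1$, then some history occurs. Indeed, pick an obstacle that occurs at time $0$, wait $\tau$ times its size, and repeat.

**Step 3: the probability of a fixed history.** We claim that
$$\mathbb P\big((S_1,\dots,S_m)\text{ occurs}\big)\le\prod_{i=1}^m\pi(S_i).\tag{6}$$
Since the history is fixed, the times $s_j$ and the regions $D_j$ of the obstacles $S_j$ are deterministic. Fix $i\le m$. Call a trajectory *old* if it lies in $D_j$ at time $s_j$ for some $j<i$, and *new* otherwise.

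Condition on the marks and whole trajectories of the old vertices, of which there are almost surely finitely many. Condition also on the edges among old and extra vertices at times $s_1,\dots,s_{i-1}$. This decides whether $S_1,\dots,S_{i-1}$ occur.

The old trajectories form a deterministic subset of trajectory space. So the new vertices form a Poisson process independent of the conditioning. By reversibility of Brownian motion, their positions and marks at time $s_i$ have intensity $\lambda(1-\phi(x))\,dx\,du$, where
$$\phi(x)=\mathbb P\big(B_{s_i-s_j}\in D_j\text{ for some }j<i\big)$$
and $B$ is a Brownian motion started at $x$.

The density of $B_r$ is at most $2^dr^{-d/2}$ for $0<r\le t$. On the torus, this holds because each coordinate has density at most $(2\pi r)^{-1/2}+n^{-1/d}\le2r^{-1/2}$.

Put $K_j=k_j+\dots+k_{i-1}$ and $K_i=0$, so that $s_i-s_j=\tau K_j$ and $K_1<t$. Then
$$\phi(x)\le12^dV\sum_{j<i}\frac{k_j}{(\tau K_j)^{d/2}}
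\le\frac{12^dV}{\tau}\sum_{j<i}\ \sum_{r=K_{j+1}+1}^{K_j}r^{-d/2}
\le\frac{12^dVg(t)}{\tau}\le\frac12.$$

Thus the configuration at time $s_i$ is conditionally rich, with the old vertices as its fixed part. Its edges use the fresh variables $U_{s_i}$. Hence $S_i$ occurs with conditional probability at most $\pi(S_i)$, which proves (6).

**Step 4: summing over histories.** By (5), we may generate a random history as follows. At each step, choose the obstacle $S$ with probability $\pi(S)z^{k(S)}$, and give up with the remaining probability. This shows that
$$\sum_{\text{histories}}\ \prod_i\pi(S_i)z^{k_i}\le1.$$
Every history has $\sum_ik_i\ge t/\tau$. A union bound using (6) now gives $F(t)\le z^{-t/\tau}$. Since $z>1$ is a constant and $\tau\le Cg(t)$, the proposition follows. ∎

**Proof of Theorem 1 for $d\ge2$.** We have $g(t)\le3$ for $d\ge3$, and $g(t)\le1+\log t$ for $d=2$. The bounds on $T_{\rm perc}$ follow from (3) and Proposition 5.

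On the torus, take $t=\lceil C\log n\rceil$ if $d\ge3$, and $t=\lceil C\log n\log\log n\rceil$ if $d=2$. For a large enough constant $C$ and all large $n$, Proposition 5 gives $F(t)\le n^{-2}$. By (3), $\mathbb P(T_{\rm bc}>t)\le\lambda/n$. ∎

## 5. Lower bounds: proof of Theorem 2

We look for vertices that stay isolated, adapting the Wiener sausage method used for detection and coverage times in [2]. We use one classical result, due to Spitzer [10]: the expected area of the unit neighbourhood of a planar Brownian path run for time $T$ is $(2\pi+o(1))T/\log T$ as $T\to\infty$.

Let $t$ be a large integer. Put $\psi(t)=t^{1/\min(2,\delta)}$ for $d=1$, $\psi(t)=t/\log t$ for $d=2$, and $\psi(t)=t$ for $d\ge3$. Call a vertex *light* if its mark is at least $\frac12$. Say that two vertices *meet* if they are adjacent at some real time in $[0,t)$.

### A sausage estimate

Let $\xi$ be light and let $\eta$ have mark $v$. Let $W_s$ be the displacement of $\xi$ up to time $s$ minus that of $\eta$. By (2), they can meet only if $\eta(0)-\xi(0)$ lies in
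$$\Sigma=\bigcup_{0\le s<t}\operatorname{Ball}(W_s,R_{\lfloor s\rfloor}),\qquad R_k^d=(\kappa/U_k)^{1/\delta}v^{-\gamma},$$
or, on the torus, in the projection of $\Sigma$. We regard $\Sigma$ as a random subset of $\mathbb R^d$. Here $v,U_0,U_1,\dots$ are independent uniform variables, and $W$ is an independent Brownian motion run at speed two.

Fix $\theta\in(0,1)$ with $1+\theta<\min(\delta,1/\gamma)$. We claim that the volume of $\Sigma$ satisfies
$$\mathbb E|\Sigma|^{1+\theta}\le Ct^{2},\qquad \lambda\,\mathbb E|\Sigma|\le C_2\,\psi(t)\tag{7}$$
for some constant $C_2$.

Let $Y_k$ be the volume of a ball of radius $R_k+\sup_{k\le s\le k+1}|W_s-W_k|$. The $Y_k$ are identically distributed, and $\mathbb EY_0^{1+\theta}<\infty$ by the choice of $\theta$. Also $|\Sigma|\le\sum_{k<t}Y_k$. This proves the first bound in (7), and the second for $d\ge3$.

For $d=2$, the balls of radius at most $t^{1/4}$ lie in the $t^{1/4}$-neighbourhood of $W[0,t]$. By Brownian scaling and Spitzer's result, this neighbourhood has expected area at most $Ct/\log t$. The other balls contribute at most
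$$t\,\mathbb E\big[Y_0;\,Y_0>t^{1/2}\big]\le Ct^{1-\theta/2}.$$

For $d=1$, we have $|\Sigma|\le2\sup_{s\le t}|W_s|+2\max_{k<t}R_k$. Moreover,
$$\mathbb E\max_{k<t}U_k^{-1/\delta}\le\int_0^\infty\min(1,tr^{-\delta})\,dr\le Ct^{1/\delta}.$$
Hence $\mathbb E|\Sigma|\le C(t^{1/2}+t^{1/\delta})$. This proves (7).

Let $L$ be the set of light marked trajectories. For $\xi\in L$, let $\rho(\xi,\eta)$ be the probability that $\xi$ and $\eta$ meet, given their marks and trajectories. Integrating over starting points gives
$$I(\xi):=\int\rho(\xi,\eta)\,\mu(d\eta)\le\lambda\,\mathbb E\big[|\Sigma|\,\big|\,\xi\big],\qquad
I^*(\eta):=\int_L\rho(\xi,\eta)\,\mu(d\xi)\le\lambda\,\mathbb E\big[|\Sigma|\,\big|\,\eta\big].$$

### Percolation time

An added light vertex $\xi$ meets no vertex of $\mathcal X$ with probability $e^{-I(\xi)}$. The vertex $o$ is light with probability $\frac12$. By Jensen's inequality and (7),
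$$\mathbb P(T_{\rm perc}\ge t)\ge\tfrac12e^{-C_2\psi(t)}.$$
This gives the bounds on $T_{\rm perc}$ in Theorem 2.

### Broadcast time

Let $t$ be the largest integer with $C_2\psi(t)\le\frac\theta3\log n$. It has the order stated in Theorem 2. Let $Z$ be the number of light vertices of $\mathcal X$ that meet no other vertex of $\mathcal X$. By the Mecke formula and Jensen's inequality,
$$\mathbb EZ=\int_Le^{-I(\xi)}\mu(d\xi)\ge\tfrac\lambda2\,n^{1-\theta/3}.$$

For $\xi,\xi'\in L$, put $J(\xi,\xi')=\int\rho(\xi,\eta)\rho(\xi',\eta)\,\mu(d\eta)$, and note that $0\le J(\xi,\xi')\le I(\xi)$. The function $e^{-x}$ is 1-Lipschitz on $[0,\infty)$, so the two-point Mecke formula gives
$$\mathbb E[Z(Z-1)]\le\iint_{L\times L}e^{-I(\xi)-I(\xi')+J(\xi,\xi')}\,\mu(d\xi)\mu(d\xi')\le(\mathbb EZ)^2+\iint_{L\times L}J\,d\mu\,d\mu.$$
Using $I^*\le\lambda n$, Jensen's inequality and (7), we find
$$\iint_{L\times L}J\,d\mu\,d\mu=\int (I^*)^2\,d\mu\le(\lambda n)^{1-\theta}\int(I^*)^{1+\theta}\,d\mu\le Cn^{2-\theta}t^2.$$
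Therefore
$$\frac{\operatorname{Var}Z}{(\mathbb EZ)^2}\le\frac1{\mathbb EZ}+Ct^2n^{-\theta/3}\longrightarrow0,$$
and whp $Z\ge\sqrt n$.

The expected number of light vertices that meet $o$ is $\mathbb EI^*(o)\le C_2\psi(t)\le\log n$. By Markov's inequality, whp fewer than $\sqrt n$ of them do. So whp some vertex other than $o$ is isolated throughout $[0,t)$, and then $T_{\rm bc}\ge t$. ∎
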